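\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ts}{T_{\sigma,\beta}}
\newcommand{\B}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Al}{Allow}
\DeclareMathOperator{\sgn}{sgn}

\title{Patterns of signed beta-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A signed $\beta$-shift is obtained from the map $t\mapsto\beta t \bmod 1$ by reversing any set of its branches. The permutations realized by the orbits of such a map have been characterized when all the slopes have the same sign, and when $\beta$ is an integer. We characterize them for every choice of signs and every real $\beta>1$: a permutation is realized exactly when $\beta$ exceeds an explicit algebraic integer. We determine which numbers occur as such thresholds, answering a question of Elizalde. We also count the realized permutations asymptotically, for all but countably many $\beta$. Finally, we enumerate the permutations realized by every negative $\beta$-shift. Their number is not polynomially bounded, which answers a question of Charlier and Steiner.
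\end{abstract}

\maketitle

\section{Introduction}

Much of the complexity of an interval map can be read from the order in which its orbits arrange their points. If the points $t,f(t),\dots,f^{n-1}(t)$ are distinct, their ranks form a permutation in $\S_n$, which is said to be {\em realized} by $f$, or to be an {\em allowed pattern} of $f$. Let $\Al(f)$ be the set of allowed patterns, and let $\Al_n(f)=\Al(f)\cap\S_n$. By a theorem of Bandt, Keller and Pompe~\cite{BKP}, $\frac1n\log|\Al_n(f)|$ tends to the topological entropy when $f$ is piecewise monotone.

The allowed patterns of $t\mapsto\{\beta t\}$ were described in~\cite{AEK,E1} for integer $\beta$, and by Elizalde~\cite{E2} for real $\beta>1$. For the negative $\beta$-shift $t\mapsto 1-\{\beta t\}$, Elizalde and Moore~\cite{EM} expressed the infimum $\B(\pi)$ of the values of $\beta$ that realize $\pi$ as the largest root of a polynomial. Charlier and Steiner~\cite{CS} found this formula independently. They also proved that the infimum is never attained, and identified the numbers of the form $\B(\pi)$. When increasing and decreasing branches are mixed, a characterization is known for integer slopes, by work of Amig\'o~\cite{Am}, Archer~\cite{Ar}, and Elizalde and Moore~\cite{EM2}. For other slopes there are partial results on symmetric tent maps, due to Archer and LaLonde~\cite{AL}.

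In this paper both the signs and the slope are arbitrary. A {\em signature} is an infinite sequence $\sigma=\sigma_0\sigma_1\dots$ of signs, which we identify with $\pm1$. For $\beta>1$, the {\em signed $\beta$-shift} $T=\Ts$ is defined at the points $t\in(0,1]$ with $k<\beta t<k+1$, $k\in\mathbb Z$, by
$$T(t)=\begin{cases}\beta t-k&\text{if }\sigma_k=+,\\ k+1-\beta t&\text{if }\sigma_k=-.\end{cases}$$
These maps are the generalized $\beta$-transformations of G\'ora~\cite{Go}. Our main result, Theorem~\ref{thm:main}, gives for every $\sigma$ and $\pi$ an explicit number $B_\sigma(\pi)$ such that
$$\pi\in\Al(\Ts)\quad\text{if and only if}\quad\beta>B_\sigma(\pi).$$
The number $\B(\pi)$ is the case $\sigma={-}{-}\cdots$.

The combinatorial data in the statement (segmentations, the words $p$ and $q$, and validity) are adapted from~\cite{E1,Ar,EM,EM2}. The proof is different from those in~\cite{E2,EM,CS}, since it needs no description of the admissible expansions. We show that the gaps between the points of an orbit satisfy a linear system with nonnegative coefficients, and we apply the Perron--Frobenius theorem, in the spirit of the classical construction of maps of constant slope~\cite{Pa}.

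We state the main theorem in Section~\ref{sec:seg} and prove it in Section~\ref{sec:orbits}. In Section~\ref{sec:comp} we obtain, in polynomial time, a polynomial that determines $B_\sigma(\pi)$. In Section~\ref{sec:values} we find the set of values of $B_\sigma$. For positive $\beta$-shifts, the values greater than $1$ are exactly the Parry numbers; this settles a problem from~\cite{E2} that was left open in~\cite{CS}. In Section~\ref{sec:count} we prove that $|\Al_n(\Ts)|$ always has order $n\beta^n$, and we give an asymptotic formula outside an explicit countable set of slopes. For the tent map, where bounds were given in~\cite{Ar,EM2}, the formula is $n2^{n-2}$. In Section~\ref{sec:one} we enumerate the permutations with $\B(\pi)=1$, as asked in~\cite{CS}.

From now on, $\sigma$ is a fixed signature, $n\ge2$, and $\pi\in\S_n$.

\section{Segmentations}\label{sec:seg}

The points $k/\beta$ with $1\le k\le\beta$ are the {\em break points} of $T$, and we leave $T$ undefined there. An {\em orbit} is a sequence $t_1,\dots,t_n$ in $(0,1)$ with $t_{i+1}=T(t_i)$. Its {\em digits} are $z_i=\lfloor\beta t_i\rfloor$ for $i<n$. We let $\Al(T)$ be the set of patterns of orbits.

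This convention gives the same patterns as those of the papers above. For $t\mapsto\{\beta t\}$ on $[0,1)$, one avoids $0$ and the break points by increasing $t_1$ slightly. For $t\mapsto1-\{\beta t\}$ on $(0,1]$, every break point is sent to $1$; distinct iterates include $1$ at most once, and one moves $t_1$ so that this iterate decreases slightly. For the signed shifts on words in~\cite{EM2}, a pattern is decided by finitely many letters.

We write $w_{[i,j]}=w_i\dots w_j$, and $v^\infty=vvv\dots$. The {\em shifts} of an infinite word $w$ are the words $w_iw_{i+1}\dots$ with $i\ge1$. The sign of $v=v_1\dots v_m$ is $\sgn(v)=\sigma_{v_1}\cdots\sigma_{v_m}$, and the empty word has sign $+$. As in~\cite{Go}, we order words by letting $w<_\sigma w'$ if, at the first position $i$ where they differ, either $w_i<w'_i$ and $\sgn(w_{[1,i-1]})=+$, or $w_i>w'_i$ and $\sgn(w_{[1,i-1]})=-$.

Let $r_k=k$ if $\sigma_k=+$, and $r_k=k+1$ otherwise. The inverse branches of $T$ extend to the affine maps $g_k(t)=(r_k+\sigma_kt)/\beta$ of $\mathbb R$. For a finite word $v$ and a bounded infinite word $w$, let
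$$g_v=g_{v_1}\circ\dots\circ g_{v_m},\qquad f_w(\beta)=\sum_{j\ge1}\sgn(w_{[1,j-1]})\,r_{w_j}\beta^{-j}.$$
Then $g_v$ has slope $\sgn(v)\beta^{-m}$, we have $f_{vw}(\beta)=g_v(f_w(\beta))$, and $f_{v^\infty}(\beta)$ is the fixed point of $g_v$. To represent the endpoint $0$ we use an extra letter $\bot$, smaller than all the others, with $r_\bot=0$ and $\sigma_\bot=+$.

\begin{defn}
A {\em prefix} of $\pi$ is a word $\zeta=z_1\dots z_{n-1}$ of nonnegative integers such that, whenever $i,j<n$ and $\pi_i<\pi_j$, either $z_i<z_j$, or $z_i=z_j$ and $\sigma_{z_i}(\pi_{j+1}-\pi_{i+1})>0$.
\end{defn}

The digits of an orbit with pattern $\pi$ clearly form a prefix. Let $\hat\pi$ be the list of the entries $\pi_{i+1}$, for $i<n$, in increasing order of $\pi_i$. A prefix amounts to a {\em segmentation} of $\hat\pi$ into consecutive, possibly empty, blocks numbered $0,1,2,\dots$, where block $k$ is increasing if $\sigma_k=+$ and decreasing otherwise. The letter $z_i$ is the number of the block containing $\pi_{i+1}$.

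Define $\ell$, $x$ and $y$ by $\pi_\ell=n$, $\pi_x=\pi_n+1$ (if $\pi_n\ne n$) and $\pi_y=\pi_n-1$ (if $\pi_n\ne1$). Given a prefix, let $p=z_{[x,n-1]}$ and $q=z_{[y,n-1]}$. If $\pi_n=1$, let $q=\bot$.

\begin{defn}
A prefix $\zeta$ is {\em invalid} if $1<\pi_n<n$ and $p^\infty=q^\infty$, or if $\pi_n=1$, $\sigma_0=+$ and $z_{n-1}=0$. Otherwise it is {\em valid}. Let
$$a(\zeta)=\begin{cases}z_{[\ell,n-1]}\,q^\infty&\text{if }\sgn(z_{[\ell,n-1]})=+,\\ z_{[\ell,n-1]}\,p^\infty&\text{if }\sgn(z_{[\ell,n-1]})=-.\end{cases}$$
Let $b(\zeta)$ be the largest solution $\beta>1$ of $f_{a(\zeta)}(\beta)=1$, or $1$ if there is none.
\end{defn}

The word $\pi_1\dots\pi_{n-1}$ is a valid prefix, and $a(\zeta)$ always starts with the largest letter of $\zeta$. Hence $a(\zeta)$ attains a minimum over the valid prefixes, and it does so at a prefix with letters at most $n$. We can now state the main result.

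\begin{thm}\label{thm:main}
Let $\zeta$ be a valid prefix of $\pi$ that minimizes $a(\zeta)$ with respect to $<_\sigma$, and let $B_\sigma(\pi)=b(\zeta)$. For every $\beta>1$, we have $\pi\in\Al(\Ts)$ if and only if $\beta>B_\sigma(\pi)$.
\end{thm}

\begin{example}\label{ex:main}
Let $\sigma={+}{-}{+}{-}\cdots$ and $\pi=4312$, so that $\hat\pi=213$, $\ell=1$, $x=2$ and $y=3$. The prefixes with letters at most $2$ are $210$, $211$, $220$ and $221$. The second is invalid, and the others give $a(\zeta)=2(10)^\infty$, $220^\infty$ and $2(21)^\infty$. Thus $B_\sigma(\pi)=b(210)$.
\end{example}

\begin{example}
There is no such threshold for the maps $t\mapsto\{\beta t+\alpha\}$ in general. For $\alpha=2/5$, small values of $t$ realize $123$ when $1<\beta<3/2$. When $3/2<\beta<8/5$, the second branch lies below the diagonal and the first cannot be used twice in a row, so $123$ is not realized.
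\end{example}

\section{Building orbits}\label{sec:orbits}

Fix $\beta>1$ and a prefix $\zeta$ of $\pi$. Let $i_0$ be the index $i<n$ with the smallest $\pi_i$. For any other $i<n$, let $i^-$ be the index $j<n$ with the largest $\pi_j$ below $\pi_i$. We introduce variables $d_1,\dots,d_{n-1},\delta$ for the lengths of the intervals into which $t_1,\dots,t_{n-1}$ should cut $[0,1]$. Here $d_i$ stands for the interval ending at $t_i$, and $\delta$ for the last one. For $\theta\in[0,1]$, define linear forms
$$L=\delta+\sum_{j<n}d_j,\qquad X_i=\sum_{j<n,\ \pi_j\le\pi_i}d_j\quad(i<n),\qquad X_n=(1-\theta)X_y+\theta X_x,$$
where $X_y$ means $0$ if $\pi_n=1$, and $X_x$ means $L$ if $\pi_n=n$. For $i<n$, let
$$Y_i=r_{z_i}L+\sigma_{z_i}X_{i+1}=z_iL+R_i,$$
so that $R_i$ is $X_{i+1}$ or $L-X_{i+1}$, and has coefficients in $[0,1]$. Let $D_{i_0}=Y_{i_0}$, and $D_i=Y_i-Y_{i^-}$ for $i\neq i_0$. In the latter case,
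\begin{equation}\label{eq:D}
D_i=\begin{cases}\sigma_{z_i}(X_{i+1}-X_{i^-+1})&\text{if }z_{i^-}=z_i,\\ (z_i-z_{i^-}-1)L+(L-R_{i^-})+R_i&\text{if }z_{i^-}<z_i.\end{cases}
\end{equation}
Since $\zeta$ is a prefix, every $D_i$ has nonnegative coefficients. The equations $\beta X_i=Y_i$ for $i<n$ are equivalent to the equations $\beta d_i=D_i$, which we write as
\begin{equation}\label{eq:system}
\beta d=M_\theta d+\delta v_\theta.
\end{equation}
The matrix $M_\theta$ and the vector $v_\theta$ are nonnegative and depend continuously on $\theta$. The spectral radius $\rho(M_\theta)$ is then continuous in $\theta$, and it is an eigenvalue with a nonnegative eigenvector.

Setting $t_i=X_i$, the real solutions of~\eqref{eq:system} with $L=1$ correspond to the real sequences satisfying
\begin{equation}\label{eq:t}
t_i=g_{z_i}(t_{i+1})\quad(i<n),\qquad t_n=(1-\theta)t_y+\theta t_x,
\end{equation}
with $t_y=0$ if $\pi_n=1$, and $t_x=1$ if $\pi_n=n$. The orbits with pattern $\pi$ and digits $\zeta$ are exactly the solutions in which $0<\theta<1$, $\delta>0$ and every $d_i>0$.

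Let $\bar q=f_{q^\infty}(\beta)$ and $\bar p=f_{p^\infty}(\beta)$, with $\bar p=1$ if $\pi_n=n$. The first $n-1$ equations in~\eqref{eq:t} give $t_y=g_q(t_n)$ and $t_x=g_p(t_n)$ when $y$ and $x$ exist. Thus, in all cases,
\begin{equation}\label{eq:pq}
t_n-t_y=A(t_n-\bar q),\qquad t_x-t_n=A'(\bar p-t_n),
\end{equation}
where $A,A'>0$ do not depend on $\theta$ or $t_n$.

\begin{lem}\label{lem:unique}
For each $\theta\in[0,1]$, Equation~\eqref{eq:system} has a unique solution with $L=1$. In this solution, $\delta=0$ if and only if $\beta$ is an eigenvalue of $M_\theta$. If $\bar q<\bar p$, then $t_n$ increases with $\theta$.
\end{lem}

\begin{proof}
By~\eqref{eq:pq}, the last equation in~\eqref{eq:t} says that $t_n$ is the mean of $\bar q$ and $\bar p$ with weights $(1-\theta)A$ and $\theta A'$. This proves the first and last claims. By uniqueness, no nonzero solution has $L=0$. The second claim follows, because the eigenvectors for $\beta$ are the nonzero solutions with $\delta=0$.
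\end{proof}

Let $\theta^*=0$ if $\sgn(z_{[\ell,n-1]})=+$, and $\theta^*=1$ otherwise. In the solution for $\theta^*$, we have $t_n=t_y=\bar q$ or $t_n=t_x=\bar p$, respectively. Hence $f_w(\beta)\in\{t_1,\dots,t_n\}$ for every shift $w$ of $a(\zeta)$, and
\begin{equation}\label{eq:delta}
f_{a(\zeta)}(\beta)=t_\ell=1-\delta.
\end{equation}

A {\em weak orbit} with digits $\zeta$ is a sequence in $[0,1]$ with $t_i=g_{z_i}(t_{i+1})$ for $i<n$. We say that it {\em fits} $\pi$ if $\pi_i<\pi_j$ implies $t_i\le t_j$.

\begin{lem}\label{lem:rho}
We have $b(\zeta)=\max\{1,\rho(M_{\theta^*})\}$. If $\beta\ge b(\zeta)$, then the solution of~\eqref{eq:t} for $\theta^*$ is a weak orbit that fits $\pi$, and $t_\ell=1$ if and only if $\beta=b(\zeta)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:unique} and~\eqref{eq:delta}, the solutions of $f_{a(\zeta)}=1$ in $(1,\infty)$ are the eigenvalues of $M_{\theta^*}$ in that interval. This gives the formula. If $\beta=\rho(M_{\theta^*})$, a nonnegative eigenvector solves~\eqref{eq:system} with $\delta=0$. If $\beta>\rho(M_{\theta})$, then
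\begin{equation}\label{eq:series}
\delta=1,\qquad d=\sum_{j\ge0}\beta^{-j-1}M_\theta^jv_\theta
\end{equation}
is a nonnegative solution. In both cases, we take $\theta=\theta^*$ and divide by $L$.
\end{proof}

The next lemma explains the definition of validity.

\begin{lem}\label{lem:positive}
Let $\zeta$ be valid and $0<\theta<1$. For each $i<n$, there is $j\ge0$ with $(M_\theta^jv_\theta)_i>0$.
\end{lem}

\begin{proof}
Suppose that the set $C$ of indices $i$ for which this fails is nonempty. Call a linear form {\em trapped} if it involves only the variables $d_i$ with $i\in C$. Then $D_i$ is trapped for every $i\in C$. Since $0<\theta<1$, each of $X_1,\dots,X_n$ involves $d_{i_0}$, and each of $L-X_1,\dots,L-X_n$ involves $\delta$.

Assume first that $i_0\in C$. Among the indices $m<n$ with $X_m$ trapped, take the one with the largest $\pi_m$. Then $Y_m$, which is the sum of the $D_i$ with $\pi_i\le\pi_m$, is trapped. This forces $z_m=0$ and $\sigma_0=+$, and so $X_{m+1}=Y_m$ is trapped. It follows that $\pi_{m+1}<\pi_m$; when $m+1=n$, this is because $X_x$ is trapped. Every $i<n$ with $\pi_i\le\pi_m$ has $z_i=0$, and hence $\pi_{i+1}\le\pi_{m+1}<\pi_m$. Thus $\{i\le n:\pi_i\le\pi_m\}$ has the form $\{k,k+1,\dots,n\}$, with $k\le m$ and $z_k=\dots=z_{n-1}=0$. By the definition of prefix, $\pi_{i+1}-\pi_i$ has the same sign for all $k\le i<n$, and it is negative for $i=m$. So $\pi_n=1$, and $\zeta$ is invalid.

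Assume now that $i_0\notin C$. Then every $R_i$ involves a variable, $d_{i_0}$ or $\delta$, that is absent from trapped forms. By~\eqref{eq:D}, $z_{i^-}=z_i$ for all $i\in C$. Write $i\sim j$ if $X_i-X_j$ is trapped; this is an equivalence relation on $\{1,\dots,n\}$. If $i\sim j$, with $i,j<n$ and $\pi_i<\pi_j$, then all $k<n$ with $\pi_i<\pi_k\le\pi_j$ lie in $C$. Summing~\eqref{eq:D} over them, we get
\begin{equation}\label{eq:sim}
z_i=z_j\quad\text{and}\quad i+1\sim j+1.
\end{equation}
Starting from $i^-\sim i$ with $i\in C$, and applying~\eqref{eq:sim} repeatedly, we reach $k\sim n$ for some $k<n$. The form $X_x-X_y$ is a single variable, and it occurs in $X_n-X_k$ with coefficient $\theta$ or $\theta-1$. So it is trapped, and in particular it is neither $d_{i_0}$ nor $\delta$. Hence $1<\pi_n<n$ and $x\sim n\sim y$. Now read $\zeta$ simultaneously from positions $x$ and $y$, going back to $x$, respectively $y$, whenever $n$ is reached. By~\eqref{eq:sim}, the two positions remain equivalent and carry equal letters. Thus $p^\infty=q^\infty$, and $\zeta$ is invalid.
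\end{proof}

\begin{prop}\label{prop:prefix}
The map $\Ts$ has an orbit with pattern $\pi$ and digits $\zeta$ if and only if $\zeta$ is valid and $\beta>b(\zeta)$.
\end{prop}

\begin{proof}
Let $\zeta$ be valid and $\beta>b(\zeta)$. By Lemma~\ref{lem:rho} and continuity, $\rho(M_\theta)<\beta$ for some $\theta\in(0,1)$. The solution~\eqref{eq:series} is positive by Lemma~\ref{lem:positive}, and dividing it by $L$ gives the orbit.

Conversely, such an orbit solves~\eqref{eq:t} for some $\theta\in(0,1)$. By~\eqref{eq:pq}, $\bar q<t_n<\bar p$. Also, if $\sigma_0=+$ and $z_{n-1}=0$, then $t_n>t_{n-1}$. So $\zeta$ is valid. Since $d$ is positive and $M_\theta d\le\beta d$, we have $\rho(M_\theta)\le\beta$, and the inequality is strict by Lemma~\ref{lem:unique}.

If $\pi_n=n$, then $X_n=X_y+\theta\delta$, so $M_\theta=M_{\theta^*}$ and we are done. Otherwise, move the parameter from $\theta$ to $\theta^*$. By Lemma~\ref{lem:unique} and the choice of $\theta^*$, the value $t_\ell=g_{z_{[\ell,n-1]}}(t_n)$ decreases. Thus $\delta=1-t_\ell$ stays positive, and $\beta$ is never an eigenvalue. By continuity, $\rho(M_{\theta^*})<\beta$.
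\end{proof}

\begin{lem}\label{lem:compare}
Let $\zeta$ and $\zeta'$ be prefixes, possibly of different permutations. If $a(\zeta)\le_\sigma a(\zeta')$, then $b(\zeta)\le b(\zeta')$.
\end{lem}

\begin{proof}
Suppose that $b(\zeta)>b(\zeta')$, and let $\beta=b(\zeta)$. By Lemma~\ref{lem:rho}, $f_{a(\zeta)}(\beta)=1>f_{a(\zeta')}(\beta)$, and $f_w(\beta)\in[0,1]$ for each shift $w$ of either word. Hence $w_1\le\beta f_w(\beta)\le w_1+1$ for each such shift, except that $f_w(\beta)=0$ if $w_1=\bot$. Write $a(\zeta)=vw$ and $a(\zeta')=vw'$ with $w_1\ne w_1'$. If $\sgn(v)=+$, then $w_1<w_1'$ and so $f_w(\beta)\le f_{w'}(\beta)$. If $\sgn(v)=-$, both inequalities are reversed. Applying $g_v$ gives $f_{a(\zeta)}(\beta)\le f_{a(\zeta')}(\beta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:prefix}, $\pi$ is realized if and only if $\beta>b(\zeta')$ for some valid prefix $\zeta'$. By Lemma~\ref{lem:compare}, the smallest of these numbers is $b(\zeta)$.
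\end{proof}

\section{Computation of $B_\sigma(\pi)$}\label{sec:comp}

With mixed signs, a permutation can have exponentially many prefixes on the smallest possible alphabet, but there is no need to list them. For a word $v$ of length $m\ge0$, let
$$Q_v(\beta)=\beta^m-\sum_{j=1}^m\sgn(v_{[1,j-1]})\,r_{v_j}\beta^{m-j}.$$
The polynomial below has the form of the generalized Parry polynomials of Thompson~\cite{Th}.

\begin{thm}\label{thm:comp}
A prefix $\zeta$ as in Theorem~\ref{thm:main} can be found from $\pi$ and $\sigma_0,\dots,\sigma_n$ in time polynomial in $n$. If $a(\zeta)=vw^\infty$, then $B_\sigma(\pi)$ is the largest root in $(1,\infty)$ of the monic integer polynomial
$$Q_{vw}-\sgn(w)\,Q_v,$$
or $1$ if there is no such root.
\end{thm}

\begin{proof}
We have $g_v^{-1}(1)=\sgn(v)Q_v(\beta)$. The equation $f_{vw^\infty}(\beta)=1$ says that $g_w$ fixes $g_v^{-1}(1)$, that is, $g_{vw}^{-1}(1)=g_v^{-1}(1)$. This proves the second statement.

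If $1<\pi_n<n$, validity means that $pq\ne qp$. This says that $z_i\neq z_j$ for some pair $(i,j)$ in a list of fewer than $2n$ pairs depending only on $\pi$. Mark the places in $\hat\pi$ that separate the two entries of one of these pairs. A prefix is valid exactly when the block changes at some marked place. If $\pi_n\in\{1,n\}$, validity restricts at most one letter. Being a prefix is a condition on adjacent entries of $\hat\pi$. So we can decide in polynomial time whether some prescribed letters extend to a valid prefix with letters at most $n$: scan $\hat\pi$, and keep the set of reachable states, where a state records the current block and whether a marked change has occurred.

Now choose the letters of $a(\zeta)$ from left to right. Each one is either $\bot$ or a letter $z_i$, where $i$ is determined by the previous choices. Give $z_i$ the smallest extendable value if the word chosen so far has sign $+$, and the largest one otherwise. After at most $2n$ steps, $a(\zeta)$ is determined, and it is minimal.
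\end{proof}

\begin{example}
In Example~\ref{ex:main} we have $v=2$ and $w=10$. The polynomial is $\beta^3-2\beta^2-\beta-2$, and $B_\sigma(4312)\approx2.659$. For $\sigma={-}{-}\cdots$, the minimal word is again $2(10)^\infty$, but the polynomial is $(\beta-2)(\beta^2-\beta-1)$. We recover the value $\B(4312)=2$ from~\cite{EM,CS}.
\end{example}

\section{The values of $B_\sigma(\pi)$}\label{sec:values}

The {\em orbit of $1$} is the sequence $1,T(1),T^2(1),\dots$, which stops if it reaches a break point. We say that $\beta$ is a {\em $\sigma$-Parry number} if this sequence takes finitely many values; compare~\cite{Th}. For the two constant signatures, these are the Parry numbers and the Yrrap numbers. A break point $k/\beta$ is {\em absorbing} if $(\sigma_0,\sigma_{k-1},\sigma_k)=(+,-,+)$. In that case, a weak orbit that reaches it moves to $0$ and stays there.

\begin{thm}\label{thm:values}
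A number $\beta>1$ equals $B_\sigma(\pi)$ for some permutation $\pi$ if and only if $\beta$ is a $\sigma$-Parry number and the orbit of $1$ does not stop at an absorbing break point.
\end{thm}

Constant signatures have no absorbing break points, and the case $\sigma={-}{-}\cdots$ is due to Charlier and Steiner~\cite{CS}. The exception does occur: for $\sigma={+}{-}{+}\cdots$, no permutation has $B_\sigma(\pi)=2$.

We need two lemmas, which are also used in Section~\ref{sec:count}. A {\em turning point} is a break point $k/\beta<1$ with $\sigma_{k-1}\ne\sigma_k$. Let $\tau$ be the number of turning points.

\begin{lem}\label{lem:cover}
If $\beta\ge2$, every open interval in $(0,1)$ contains an interval that some power of $T$ maps affinely onto $(0,1)$.
\end{lem}

\begin{proof}
For $\beta=2$, take a dyadic interval. Let $\beta>2$. An interval with at most one break point has a piece that $T$ maps affinely onto an interval at least $\beta/2$ times as long as the original one. Repeating this, we reach an interval with two break points, and it contains a full branch.
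\end{proof}

\begin{lem}\label{lem:rigid}
Let $\zeta$ be a prefix of $\pi$ with largest letter $K$, and assume that $\sigma_{K-1}=\sigma_K$ if $K=\beta$. Let $0<\eps<1/(2\beta)$, and let $t_1,\dots,t_n$ be a weak orbit with digits $\zeta$ that fits $\pi$. Suppose that, for each break point $c$, the interval $(c-\eps,c)$ contains at least two of $t_1,\dots,t_{n-1}$, and so does $(c,c+\eps)$ if $c<1$.

Then each turning point $k/\beta$ has an index $j<n$, called its {\em pivot}, which minimizes $|t_j-k/\beta|$, such that the following holds. The prefixes of $\pi$ with letters at most $K$ are the $2^\tau$ words obtained from $\zeta$ by choosing a set of turning points $k/\beta$ and exchanging the letters $k-1$ and $k$ at their pivots.
\end{lem}

\begin{proof}
The blocks $0,\dots,K$ are nonempty, and those adjacent to a turning point have at least two entries. Let $e_k$ be the number of letters of $\zeta$ less than $k$. For $1\le k\le K$, the entries of $\hat\pi$ in positions $e_k$ and $e_k+1$ come from points within $\eps$ of $k/\beta$. If $\sigma_{k-1}=\sigma_k$, the images of these points are on opposite sides of $1/2$, in the order that prevents the two entries from sharing a block of sign $\sigma_k$. If $\sigma_{k-1}\ne\sigma_k$, let $\pi_{j+1}$ be the larger of the two entries if $\sigma_{k-1}=+$, and the smaller otherwise. This defines the pivot $j$. It minimizes $|t_j-k/\beta|$ because $T$ is symmetric near $k/\beta$. Moving any set of these entries to the adjacent blocks gives a segmentation.

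Let $e'_k$ be defined in the same way for another prefix with letters at most $K$. We claim that either $e'_k\le e_k$, or $k/\beta$ is a turning point, $e'_k=e_k+1$, and the entry of its pivot is in position $e_k+1$. This holds for $k=0$. If it holds for $k-1$, then $e'_{k-1}<e_k$. So if $e'_k>e_k$, the new block $k-1$ contains positions $e_k$ and $e_k+1$. This is only possible at a turning point whose pivot has its entry in position $e_k+1$. The block cannot also contain position $e_k+2$, because the old block $k$ has the opposite sign. This proves the claim. A symmetric induction, starting from $e'_{K+1}=e_{K+1}=n-1$, deals with $e'_k<e_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Suppose first that $\beta=B_\sigma(\pi)>1$, and let $\zeta$ be as in Theorem~\ref{thm:main}. Lemma~\ref{lem:rho} gives a weak orbit that fits $\pi$, in which $t_\ell=1$, and $t_n$ is $0$ or equals an earlier term. So the orbit of $1$ lies in $\{t_1,\dots,t_n\}$, and $\beta$ is a $\sigma$-Parry number.

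Assume that the orbit of $1$ stops at an absorbing point $k/\beta$; note that $k\ge2$. Every infinite weak orbit through $1$ is then eventually $0$. Hence $t_n=0$, since otherwise ours could be continued periodically. Let $j$ be the last index with $t_j>0$. Then $\ell\le j<n$, $t_j=k/\beta$, the terms $t_1,\dots,t_j$ are positive, and $z_i=0$ for $j<i<n$. By Proposition~\ref{prop:prefix}, $\pi$ is realized with digits $\zeta$ for larger slopes, so $\pi_{j+1}<\dots<\pi_n$. These are the $n-j$ smallest entries of $\pi$. Therefore $\pi_{j+1}=1$, $x\le j$ and $t_x>t_n$. It follows that $\theta^*=0$, that is, $\sgn(z_{[\ell,j-1]})=\sigma_{z_j}$.

Let $\zeta'$ be obtained by exchanging $k-1$ and $k$ in position $j$. It is a prefix, because the entry $1$ of $\hat\pi$ can end the decreasing block $k-1$ or start the increasing block $k$. It is valid: either $j=n-1$, so that $\pi_n=1$ and $z'_{n-1}\ne0$, or else $q=0$ while $p$ contains the nonzero letter $z'_j$. Finally, $\sgn(z_{[\ell,j-1]})=\sigma_{z_j}$ gives $a(\zeta')<_\sigma a(\zeta)$, which contradicts the choice of $\zeta$.

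\medskip

Conversely, let $\beta$ satisfy the conditions in the theorem. Give the digit $0$ to the point $0$. Give the digit $k$ to the break point $k/\beta$ if $(\sigma_0,\sigma_{k-1},\sigma_k)=(+,-,-)$, and the digit $k-1$ otherwise. Using the corresponding branches, $T$ extends to a map $\tilde T$ of $[0,1]$. It sends every non-absorbing break point to $1$, either directly or, only when $\sigma_0=-$, through $0$. The orbit $O$ of $1$ under $\tilde T$ is finite and contains at most one break point. Let $c$ be this point if it exists and is less than $1$, and let $c=1/\beta$ otherwise.

If $\beta<2$, let $t_1=c=1/\beta$. If $\beta\ge2$, choose $\eps<1/(2\beta)$ smaller than every nonzero distance between a point of $O$ and a break point. By Lemma~\ref{lem:cover}, there is an orbit $t_1,t_2,\dots$ that visits two different points of each interval in Lemma~\ref{lem:rigid} and then lands on $c$. In both cases, continue with $\tilde T$ until the first repetition, say $t_n=t_j$ with $j<n$, and let $\zeta$ be the word of digits. Then $t_m=1$ for some $m<n$, and $c$ occurs before time $m$. If $\sigma_0=+$, no $t_i$ is $0$.

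Let $\pi$ record the order of $t_1,\dots,t_n$, where $t_n$ is placed just above $t_j$ if $j=m$ or $\sgn(z_{[m,n-1]})=+$, and just below $t_j$ otherwise. Since $t_1,\dots,t_{n-1}$ are distinct, $\zeta$ is a prefix of $\pi$. It is valid: $t_y<t_x$ and~\eqref{eq:pq} give $\bar q<\bar p$ when $1<\pi_n<n$, and $t_n>t_{n-1}$ when $\sigma_0=+$ and $z_{n-1}=0$. By construction, $t_1,\dots,t_n$ solves~\eqref{eq:t} for $\theta^*$, with $\delta=0$, and $a(\zeta)=z_{[m,n-1]}(z_{[j,n-1]})^\infty$.

Thus $M_{\theta^*}d=\beta d$, and all the $d_i$ with $i\ne i_0$ are positive. If $d_{i_0}=0$, then $\sigma_0=-$ and $t_{i_0+1}=1$. In that case $D_{i_0}=L-X_{i_0+1}=\delta$, so row $i_0$ of $M_{\theta^*}$ is zero, and deleting this row and column does not change the spectral radius. The eigenvalue of a positive eigenvector is the spectral radius, so $b(\zeta)=\beta$.

It remains to exclude a valid prefix $\zeta'$ with $b(\zeta')<\beta$. By Proposition~\ref{prop:prefix}, its letters are less than $\beta$. We claim that, if $z'_i\ne z_i$ and $t_i\in O$, then $t_i=c$ is a turning point and $z_i,z'_i$ are its two adjacent digits. For $\beta\ge2$, this follows from Lemma~\ref{lem:rigid} and the choice of $\eps$. For $\beta<2$, both words are binary, and the entry $\pi_{i+1}$ of $\hat\pi$ lies both in an initial run of sign $\sigma_0$ and in a final run of sign $\sigma_1$. If $\sigma_0=\sigma_1$, then $\hat\pi$ is a single run of this sign. This is false, since the weak orbit starts with $1/\beta,1,\beta-1$ if $\sigma_0=+$, and with $1/\beta,0,1,2-\beta$ if $\sigma_0=-$. If $\sigma_0\ne\sigma_1$, then $\pi_{i+1}$ is the largest entry of $\hat\pi$ (for $\sigma_0=+$) or the smallest one (for $\sigma_0=-$). So $t_{i+1}=t_2$ and $t_i=c$, proving the claim.

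Since $c$ occurs before time $m$, the claim gives $z'_{[m,n-1]}=z_{[m,n-1]}$, and so $a(\zeta')=z'_{[m,n-1]}(z'_{[j,n-1]})^\infty$. The two branches agree at a turning point, so $t_i=g_{z'_i}(t_{i+1})$ for $\min\{j,m\}\le i<n$. Hence $f_{a(\zeta')}(\beta)=t_m=1$, contradicting $b(\zeta')<\beta$.
\end{proof}

\section{Counting allowed patterns}\label{sec:count}

Let $\PP\phi(t)=\beta^{-1}\sum_{T(t')=t}\phi(t')$ be the transfer operator of $T$. We use the following standard facts about piecewise linear expanding maps; see~\cite{LaY,LiY,HK} and~\cite[Chapters 5, 7 and 8]{BG}.
\begin{itemize}
\item On functions of bounded variation, $\PP$ is quasi-compact and has bounded powers. Its fixed functions are spanned by the densities of finitely many ergodic invariant probability measures.
\item The support of each of these measures is a forward invariant finite union of closed intervals, on which the density is bounded away from $0$. Different supports have disjoint interiors, and almost every point is eventually mapped into one of them.
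\item If such a measure is ergodic for every power of $T$, then it is mixing.
\end{itemize}

If $\beta\ge2$, every support is $[0,1]$ by Lemma~\ref{lem:cover}. If $\beta<2$, the longest component of a support has $1/\beta$ in its interior, as otherwise its image would be longer. In both cases there is only one such measure, which we call $\mu$, with density $h$. Its support contains a neighborhood in $[0,1]$ of every break point. It also contains a left neighborhood of $1$, which is the image under $T$ or $T^2$ of a left neighborhood of $1/\beta$. Let $H$ be an upper bound for $h$ and all the functions $\PP^m1$.

\begin{thm}\label{thm:count}
For every $\sigma$ and every $\beta>1$, we have $|\Al_n(\Ts)|=\Theta(n\beta^n)$. If the orbit of $1$ does not stop at a turning point, then
$$|\Al_n(\Ts)|\sim\frac{n\beta^{n-1}}{2^\tau}\int_0^1h\cdot\PP^{n-1}1\,dt.$$
If $\sigma$ is constant or $\beta\ge2$, the integral tends to $\int_0^1h^2\,dt$.
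\end{thm}

The hypothesis on the orbit of $1$ holds when $\sigma$ is constant, when $\beta$ is an integer, and when $\beta$ is not an algebraic integer. In the countably many excluded cases we only obtain the order of growth. For an integer $\beta=N$ we have $h=1$, so every signed shift on $N$ letters has $(1+o(1))2^{-\tau}nN^{n-1}$ allowed patterns of length $n$.

Following the count of intervals for integer slopes in~\cite{EM2}, we start with the number $I_n$ of {\em realized pairs} $(\pi,\zeta)$, formed by the pattern and the digits of an orbit of length $n$. Let $\LL_{n-1}$ be the set of words of digits of such orbits. For $\zeta\in\LL_{n-1}$, the possible values of $t_n$ form an open interval $J_\zeta$, and those of $t_1$ form the {\em cylinder} $g_\zeta(J_\zeta)$. For $i<n$, let $\xi_i$ be the fixed point of $g_{z_{[i,n-1]}}$.

\begin{lem}\label{lem:components}
The realized pairs with digits $\zeta$ correspond bijectively to the components of $J_\zeta\setminus\{\xi_1,\dots,\xi_{n-1}\}$. For a component other than the first and the last, we have $1<\pi_n<n$, and its right endpoint is $\xi_x$.
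\end{lem}

\begin{proof}
The difference $t_n-t_i$ is a positive multiple of $t_n-\xi_i$. Any repetition in an orbit forces $t_n=t_i$ for some $i<n$. So the pattern is defined and constant on each component, and different components give different values of $\pi_n$, in increasing order. If $\xi_i$ is the right endpoint of a component, then $t_n<t_x\le t_i$ on it, so $t_x=t_n$ at that endpoint.
\end{proof}

\begin{lem}\label{lem:words}
\begin{enumerate}
\item[(a)] $|\LL_m|=O(\beta^m)$.
\item[(b)] For every $\eta>0$ there is $\eta'>0$ such that, for large $m$, any subset of $\LL_m$ whose cylinders have total length at most $\eta'$ has at most $\eta\beta^m$ elements.
\item[(c)] There are $O(\beta^n)$ pairs $(\zeta,i)$, with $\zeta\in\LL_{n-1}$ and $i<n$, such that some $z_{[i',n-1]}$ with $i'\le i$ becomes a proper power after changing at most $\tau$ letters by $\pm1$.
\end{enumerate}
\end{lem}

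\begin{proof}
We have $\sum_{\zeta\in\LL_m}1_{J_\zeta}=\beta^m\PP^m1\le H\beta^m$ almost everywhere. The bound holds everywhere, as the $J_\zeta$ are open. The number of extensions of $\zeta$ to $\LL_{m+1}$ is one more than the number of break points in $J_\zeta$. So $|\LL_{m+1}|\le|\LL_m|+H\beta^{m+1}$, which gives (a).

For (b), fix $j$, and write the words of $\LL_m$ as $vw$ with $w\in\LL_j$. At most $2|\LL_{m-j}|$ of them have a cylinder that shares an endpoint with that of $v$. For the others, $J_v$ contains the cylinder of $w$, so the cylinder of $vw$ has length at least $\kappa_j\beta^{-m}$, where $\kappa_j>0$ depends only on $j$. Using (a), choose first $j$ and then $\eta'$.

For (c), let $k=n-i'$. There are at most $k^2(2k+1)^\tau$ choices for $i$, the period and the changes. Together with the first $n-1-\lceil k/2\rceil$ letters, they determine $\zeta$. Now use (a) and sum over $k$.
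\end{proof}

\begin{lem}\label{lem:hit}
For every $\eta>0$ there is $C$ such that, for large $n$ and all but at most $\eta\beta^n$ words $\zeta\in\LL_{n-1}$, every orbit with digits $\zeta$ has a point $t_i$, $i<n$, within $C/n$ of each turning point.
\end{lem}

\begin{proof}
Since $\mu$ is unique, $I-\PP$ is invertible on functions of bounded variation with integral $0$. Hence the sums $\sum_{k<m}\PP^k\big((1_U-\mu(U))h\big)$ are bounded uniformly in $m$ and in the interval $U$. Integrating over $U$ gives $\sum_{k<m}\big(\mu(U\cap T^{-k}U)-\mu(U)^2\big)=O(|U|)$. So the number of visits to $U$ in $m$ steps has variance $O(m|U|)$ with respect to $\mu$. If $U$ lies in the support, Chebyshev's inequality bounds the $\mu$-measure of the points with no visit by $O(1/(m|U|))$.

Take $k$ such that all points but a set of small length are in the support after $k$ steps. On the support, $\PP^k1$ is at most a fixed multiple of $h$. Let $U$ be the interval of length $C/n$ centered at a turning point. For large $C$ and $n$, the points $t_1$ such that $t_i\notin U$ for all $i\le n/2$ form a set of arbitrarily small length. For $i\le n/2$, the point $t_i$ varies by at most $\beta^{-n/2}$ over a cylinder. So the cylinders of the words for which the statement fails lie in the union of $\tau$ such sets, and Lemma~\ref{lem:words}(b) applies.
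\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Say that $\zeta\in\LL_{n-1}$ is {\em $\eps$-typical} if, for every interval $U$, the number of indices $i$ with $\xi_i\in U$ differs from $n\mu(U)$ by less than $\eps n$. Every orbit with digits $\zeta$ satisfies $|t_i-\xi_i|=O(\beta^{i-n})$. By the ergodic theorem, the orbit of almost every point is equidistributed with respect to $\mu$. As $\mu$ has no atoms, the convergence is uniform over intervals. So the total length of the cylinders of the words that are not $\eps$-typical tends to $0$, and by Lemma~\ref{lem:words}(b) there are $o(\beta^n)$ such words. Each word is in at most $n$ realized pairs.

If $\xi_{i'}=\xi_i\in J_\zeta$ with $i'<i$, then $(z_{[i',n-1]})^\infty$ and $(z_{[i,n-1]})^\infty$ are both the sequence of digits of this point, so $z_{[i',n-1]}$ is a proper power. Thus Lemmas~\ref{lem:components} and~\ref{lem:words} give
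$$I_n=\sum_{\zeta}|\{i:\xi_i\in J_\zeta\}|+O(\beta^n)=n\sum_\zeta\mu(J_\zeta)+o(n\beta^n)=n\beta^{n-1}\Big(\int_0^1h\cdot\PP^{n-1}1\,dt+o(1)\Big).$$
The integral lies in $[1/H,H]$, because $h/H\le\PP^{n-1}1\le H$. For small $\eps$ and large $n$, every orbit with $\eps$-typical digits satisfies the hypotheses of Lemma~\ref{lem:rigid}, with $1/(3\beta)$ as the radius. Its pattern is then in at most $2^\tau$ realized pairs. Hence
$$2^{-\tau}I_n-o(n\beta^n)\le|\Al_n(T)|\le I_n,$$
which proves the first statement.

For the second, it suffices to show that, for all but $o(n\beta^n)$ realized pairs $(\pi,\zeta)$, each of the $2^\tau$ prefixes $\zeta'$ in Lemma~\ref{lem:rigid} is valid and has $b(\zeta')<\beta$. Discard the first and last component of each word. Then $1<\pi_n<n$, and the pair is determined by $(\zeta,x)$. If $\zeta'$ is invalid, the longer of its words $p$ and $q$ is a proper power. By Lemma~\ref{lem:words}(c), this affects $O(\beta^n)$ pairs.

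Let $\Omega_s\in\LL_s$ be the word whose cylinder has right endpoint $1$. It is the largest word of $\LL_s$. Let $j$ be the first pivot with $j\ge\ell$, or $j=n$ if there is none, and let $s=j-\ell$. Suppose that $z_{[\ell,j-1]}\ne\Omega_s$. An orbit of length $s+1$ that starts close enough to $1$ has distinct points, of which the first is the largest. It gives a realized pair with digits $\Omega_s$ such that $a(\Omega_s)$ starts with $\Omega_s$. Since $a(\zeta')$ starts with $z_{[\ell,j-1]}<_\sigma\Omega_s$, Lemma~\ref{lem:compare} and Proposition~\ref{prop:prefix} give $b(\zeta')\le b(\Omega_s)<\beta$.

It remains to bound the number of pairs with $z_{[\ell,j-1]}=\Omega_s$. Fix $\eta>0$ and discard the words excluded in Lemma~\ref{lem:hit}. If $j$ is the pivot of the turning point $c$, then $|t_j-c|\le C/n$. So every orbit with digits $\zeta$ has $|t_j-c|\le C/n+\beta^{j-n}$, and its term $t_{j-s}=g_{\Omega_s}(t_j)$ lies in an interval of length $2\beta^{-s}(C/n+\beta^{j-n})$ determined by $c$, $j$ and $s$. If $j=n$, then $t_{n-s}$ lies in the cylinder of $\Omega_s$, of length at most $\beta^{-s}$. The preimage of an interval $U$ under a power of $T$ has length at most $H|U|$. Summing over $c$, $j$ and $s>s_0$, the cylinders of the words involved have total length $O((C+1)\beta^{-s_0})$. By Lemma~\ref{lem:words}(b), we can fix $s_0$ so that there are at most $\eta\beta^n$ such words.

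Finally, let $s\le s_0$. Given $\eps>0$, we may discard $o(\beta^n)$ words and assume that $\zeta$ is $\eps$-typical and that $t_\ell>1-\eps$. Then $t_j$ is within $\beta^{s_0}\eps$ of the point $\omega_s=g_{\Omega_s}^{-1}(1)$. This point is $0$ or belongs to the orbit of $1$, so it is not a turning point. For small $\eps$ and large $n$, it follows that $j$ is not a pivot. So $j=n$, and the endpoint $\xi_x$ of the component is within $\beta^{s_0}\eps$ of one of $\omega_0,\dots,\omega_{s_0}$. This leaves at most $(s_0+1)(2H\beta^{s_0}+1)\eps n$ values of $x$, which is less than $\eta n$ for small $\eps$. In total we have $O(\eta n\beta^n)$ pairs, with $\eta$ arbitrary. This proves the second statement.

If $\beta\ge2$, Lemma~\ref{lem:cover} applies to the powers of $T$ too, so they are all ergodic and $\mu$ is mixing. For constant $\sigma$, the measure $\mu$ is exact, hence mixing, by~\cite{Ro} and~\cite[Corollary 2.3]{LS}. Now $\int h\cdot\PP^{m+k}1=\int(h\circ T^m)\,\PP^k1$, and the mass of $\PP^k1$ outside the support of $\mu$ tends to $0$. Letting $m\to\infty$ and then $k\to\infty$ gives the last statement.
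\end{proof}

\section{Permutations with $\B(\pi)=1$}\label{sec:one}

In this section $\sigma={-}{-}\cdots$, and $c_n$ is the number of $\pi\in\S_n$ with $\B(\pi)=1$. Let $\varphi$ be the morphism $0\mapsto1$, $1\mapsto100$, and let $u=10011100100\dots$ be its fixed point. The lengths $\lambda_k$ of the words $\varphi^k(0)$ are $1,1,3,5,11,\dots$. They satisfy $\lambda_{k+2}=\lambda_{k+1}+2\lambda_k$ and $\lambda_{k+1}=2\lambda_k-(-1)^k$. Let $\Pi_j=\prod_{k<j}(1-s^{\lambda_k})$ for $0\le j\le\infty$. Such products also appear in~\cite{LS}.

\begin{thm}\label{thm:one}
For $n\ge2$, the number $c_n+2$ is the coefficient of $s^{n-1}$ in
$$\frac1{(1-s^2)\Pi_\infty}+\frac1{1-s}\sum_{j\ge0}\frac1{\Pi_j}\Big(s^{\lambda_j}+2\sum_{k\ge0}\lambda_ks^{\lambda_{j+k+2}}\Big).$$
Moreover, $\log_2c_n=\frac12(\log_2n)^2+O(\log n\log\log n)$.
\end{thm}

\begin{example}
The values $c_2,\dots,c_9$ are $2,5,12,19,34,51,72,99$. The first five agree with the list in~\cite{CS}, which continues with $57,82,115$ instead. The case $n=7$ can be checked by hand. For $\beta$ close to $1$, the set $\LL_6$ consists of the $25$ binary words avoiding $101$, $1000$ and $100110$. Their intervals $J_\zeta$ contain $28$ distinct cut points $\xi_i$ in total, counted word by word, so $c_7\le I_7=53$.
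\end{example}

Let $\W$ be the set of infinite words all of whose shifts are $\le_\sigma u$. We use two consequences of the work of Ito and Sadahiro~\cite{IS} and Liao and Steiner~\cite{LS}; see also~\cite[Section 3]{EM}. First, for every $\beta>1$, each word of $\W$ is the sequence of digits of an infinite orbit in $(0,1)$. Second, all the shifts of the digits of any infinite orbit are at most the $-\beta$-expansion of $1$, and this expansion tends to $u$ as $\beta\to1$.

Fix $n$. By these facts and compactness, we can choose $\beta\in(1,2)$ so close to $1$ that $c_n=|\Al_n(T)|$, that $\LL_{n-1}$ is the set of initial words of length $n-1$ of elements of $\W$, and that every infinite orbit with at most $n-1$ points has its digits in $\W$. Such orbits correspond to the pairs formed by a word $\zeta\in\LL_{n-1}$ and a point $\xi_i\in J_\zeta$. So Lemma~\ref{lem:components} gives
\begin{equation}\label{eq:In}
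I_n=l_{n-1}+|\{w\in\W:w\text{ has at most }n-1\text{ distinct shifts}\}|,
\end{equation}
where $l_m$ is the number of initial words of length $m$ of elements of $\W$.

\begin{lem}\label{lem:two}
We have $c_n=I_n-2$.
\end{lem}

\begin{proof}
For $n=2$, we have $I_2=4$. Let $n\ge3$, and suppose that $\pi$ has two binary prefixes. Then $\hat\pi$ is decreasing, so $\pi_{i+1}-\pi_{j+1}$ and $\pi_i-\pi_j$ have opposite signs for all distinct $i,j<n$. This leaves two cases.

In the first, each $\pi_{i+2}$ lies between $\pi_i$ and $\pi_{i+1}$. Then $\{x,y\}=\{n-2,n-1\}$, and validity forces $z_{n-2}\ne z_{n-1}$. Only one binary prefix has this property.

In the second, each $\pi_i$ lies between $\pi_{i+1}$ and $\pi_{i+2}$. There are two such permutations, and each is realized with digits $0^{n-1}$ and with digits $1^{n-1}$, near the two fixed points. Any other binary prefix ends in $10$, with $\pi_n>\pi_{n-2}$, or in $01$, with $\pi_n<\pi_{n-2}$. An orbit would then have $t_n>\xi_{n-2}=\frac{2\beta-1}{\beta^2-1}>1$ or $t_n<\xi_{n-2}=\frac{\beta-2}{\beta^2-1}<0$. So exactly two permutations are counted more than once in $I_n$, and each is counted twice.
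\end{proof}

\begin{lem}\label{lem:W}
The elements of $\W$ are $0^\infty$ and the words $0^m\varphi(w)$ with $m\ge0$ and $w\in\W$, and these are all different.
\end{lem}

\begin{proof}
The words of $\W$ are binary and avoid $101$ and $1000$. So, from its first $1$ on, such a word is a concatenation of copies of $1$ and $100$. The map $\varphi$ is strictly increasing on infinite binary words, because $\varphi(0)$ and $\varphi(1)$ have odd length and $11\ldots<_\sigma10\ldots$. The shifts of $0^m\varphi(w)$ that start with $1$ are the images under $\varphi$ of the shifts of $w$, and the others are smaller than $u$. Since $\varphi(u)=u$, we have $0^m\varphi(w)\in\W$ if and only if $w\in\W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Call a finite word $v$ {\em special} if both $v0$ and $v1$ are initial words of elements of $\W$. There are $l_{m+1}-l_m$ special words of length $m$. By Lemma~\ref{lem:W}, the special words are the words $0^m$ and the words $0^m\varphi(v)1$ with $v$ special. Let $F_j(s)$ count them when the letters $0$ and $1$ have weights $\lambda_j$ and $\lambda_{j+1}$. Then $F_j=(1+s^{\lambda_{j+1}}F_{j+1})/(1-s^{\lambda_j})$. Hence $sF_0=\sum_{k\ge0}s^{G_k}/\Pi_{k+1}$, where $G_k=\lambda_0+\dots+\lambda_k$. The numbers $2\lambda_k$ and $\lambda_{k+1}$ differ by $1$ and add up to $\lambda_{k+2}=2G_k+1$, so they are $G_k$ and $G_k+1$ in some order. Therefore
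$$(1+s)sF_0=\sum_{k\ge0}\Big(\frac{1+s^{\lambda_{k+1}}}{\Pi_{k+1}}-\frac{1+s^{\lambda_k}}{\Pi_k}\Big)=\frac1{\Pi_\infty}-(1+s),$$
and
\begin{equation}\label{eq:lm}
\sum_{m\ge0}l_ms^m=\frac{1+sF_0}{1-s}=\frac1{(1-s^2)\Pi_\infty}.
\end{equation}

For an eventually periodic word $w\in\W$, let $\|w\|_j=\sum_v\lambda_{j+v_1}$, where $v$ ranges over the distinct shifts of $w$. In particular, $\|w\|_0$ is the number of shifts. The shifts of $\varphi(w)$ are the words $\varphi(v)$, together with $0\varphi(v')$ and $00\varphi(v')$ for each shift $v=1v'$. So $\|\varphi(w)\|_j=\|w\|_{j+1}$. Prepending $0^m$ to $\varphi(w)$ adds $m$ shifts, all starting with $0$, unless $1w$ is a shift of $w$, in which case it adds $\max\{m-2,0\}$.

If the decomposition in Lemma~\ref{lem:W} can be applied $k$ times in succession to $w$, then $\|w\|_0\ge\lambda_k$. So the process stops, and $w$ ends with $\varphi^k(0^\infty)$ for some $k$. This periodic word has $\lambda_k$ shifts, of which $\lambda_{k-1}$ start with $1$ (none if $k=0$), and different values of $k$ give disjoint sets of shifts. Thus, the words $w$ such that $1w$ is a shift of $w$ consist of $\lambda_k$ shifts of $\varphi^{k+1}(0^\infty)$ for each $k\ge0$, and these have $\|w\|_{j+1}=\lambda_{j+k+2}$. The series $E_j=\sum_ws^{\|w\|_j}$ therefore satisfy
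$$E_j=s^{\lambda_j}+\frac{E_{j+1}}{1-s^{\lambda_j}}+2\sum_{k\ge0}\lambda_ks^{\lambda_{j+k+2}}.$$
Iterating shows that $E_0$ is the sum over $j$ in the statement. The formula now follows from~\eqref{eq:In}, \eqref{eq:lm} and Lemma~\ref{lem:two}.

For the growth, note that $l_{n-1}\le I_n\le nl_{n-1}$. By~\eqref{eq:lm}, $l_m$ counts the solutions of $m=2e+\sum_ke_k\lambda_k$ in nonnegative integers. Let $K=\log_2m+O(1)$ be the number of indices $k$ with $\lambda_k\le m$. Every choice of $e_k\le m/(K\lambda_k)$ for $1\le k<K$ can be completed to a solution by means of $e_0$. Hence
$$\prod_{1\le k<K}\frac m{K\lambda_k}\le l_m\le(m+1)\prod_{0\le k<K}\frac{2m}{\lambda_k}.$$
Since $\log_2\lambda_k=k+O(1)$, both bounds have binary logarithm $\frac12(\log_2m)^2+O(\log m\log\log m)$.
\end{proof}

\end{document}
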